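\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Volume-law entanglement of all eigenstates in the quantum
Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization of the Sherrington-Kirkpatrick (SK) model in a
transverse field $\Gamma$ has suggested mobility edges beyond which
eigenstates obey an area law. We prove that no area-law phase exists for any
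$\Gamma>0$. With probability exponentially close to one, every eigenstate of
$N$ spins has von Neumann entanglement entropy of order $N$ across all but an
exponentially small fraction of balanced cuts. All Renyi entropies grow at
least as $\ln N$ throughout the spectrum, and all are of order $N$ in a finite
range of energy density at both ends of it. The same bounds hold for the
disorder-averaged entropies of a fixed cut. We also show that every initial
state has extensive entanglement on average over cuts and over any time
interval of unit length. The proof combines a short-time bound on transition
amplitudes between product states with an inequality relating subsystem
purity to the overlap with product states.
\end{abstract}
\maketitle

\section{Introduction}

Many-body localization (MBL) is the failure of an isolated, disordered,
interacting system to act as its own heat bath~\cite{Basko,Review}. Two of its
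standard signatures concern entanglement. Eigenstates at finite energy density
obey an area law, and entanglement grows very slowly after a quench.

Spin glasses also fail to equilibrate, so it is natural to look for these
signatures in their quantum versions. A mobility edge was found in the quantum
random energy model~\cite{Laumann}. For the Sherrington-Kirkpatrick (SK) model
in a transverse field, Mukherjee, Nag and Garg~\cite{MNG} used exact
diagonalization to locate mobility edges close to the spin-glass transition.
At low and high energies they found a second Renyi entropy almost independent
of system size, which they read as a hint of an area law. Other work points in
a different direction. Baldwin et al.~\cite{Baldwin} argued that glassy
eigenstates of $p$-spin models are non-ergodic without being MBL.
Burin~\cite{Burin} analyzed delocalization in the SK model with random
longitudinal fields by a mapping to the Bethe lattice. Schindler et
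al.~\cite{Schindler} found a volume law for variational ground states of up to
200 spins. These studies are numerical or approximate.

Rigorous work on the quantum SK model has concentrated on equilibrium
order~\cite{Leschke,Manai}. The entanglement upper bounds of Kim and
Kuwahara~\cite{Kim} for gapped fully connected systems do not apply to it. The
closest lower bounds concern two other models. Mourrat~\cite{Mourrat} treated
the spin glass with all nine Pauli couplings on each pair. He proved that
product states miss the extremal energy by an amount of order $N$, and that
near-extremal states have extensive entanglement depth. For the
Sachdev-Ye-Kitaev model, Nanda and Wang~\cite{Nanda} proved a volume law for
the Renyi entropies of all eigenstates, by a strategy they credit to He. Both
proofs use the invariance of the disorder under a continuous group of
rotations. The transverse-field SK model has no such invariance, and at zero
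field it has a basis of product eigenstates. To our knowledge, a volume law
has not been proved even for its ground state.

In this work we prove a volume law for every eigenstate at every nonzero
transverse field. The argument has three steps. First, the dynamics quickly
makes a product state almost orthogonal to all product states of a similar
kind. Second, an eigenstate therefore has little weight on any superposition
of $e^{o(N)}$ such states. Third, a state with this property is highly
entangled across most cuts. The second step runs opposite to the theorem that
revivals imply weakly entangled scar states~\cite{Alhambra}. We describe the
model, state the theorem, and take these steps in turn. We then give the
consequences for the phase diagram and conclude.

\section{Model}

Write $X_i,Y_i,Z_i$ for the Pauli matrices of spin $i$, and $X=\sum_iX_i$.
The Hamiltonian is
\be
H=-\frac12\sum_{i,j=1}^NJ_{ij}Z_iZ_j-\sum_ih_iZ_i-\Gamma X ,
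\label{model}
\ee
where $J$ is real and symmetric, $J_{ii}=0$, the $h_i$ are real, and
$\Gamma>0$. We put $U(t)=e^{-iHt}$. In the SK model of Ref.~\cite{MNG},
$h_i=0$ and the $J_{ij}$ with $i<j$ are independent centered Gaussians of
variance $1/N$. We use only two properties of a sample:
\begin{align}
&\|J\|\le K,\qquad \sum_ih_i^2\le K^2N, \label{C1}\\
&\sum_{i,j}J_{ij}^2w_iw_j\ge\frac1N\Big(\sum_iw_i\Big)^2-5\sqrt N
\quad\text{for all }w\in[0,1]^N. \label{C2}
\end{align}
Here $\|J\|$ is the operator norm and $K$ is a constant.

The SK couplings satisfy both conditions, with $K=3$, with probability at
least $1-3e^{-N/4}$. Indeed, the largest eigenvalue of the Gaussian orthogonal
ensemble has mean at most $2$~\cite{DS}, and by Jensen's inequality deleting
the diagonal does not increase this mean. The eigenvalue is
$\sqrt{2/N}$-Lipschitz in the underlying standard Gaussians. Gaussian
concentration, applied to $\pm J$, gives $\Pr(\|J\|>3)\le2e^{-N/4}$.

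For~(\ref{C2}), the function $\sum_{i\ne j}(J_{ij}^2-1/N)w_iw_j$ is affine in
each $w_i$, so it is minimized on $\{0,1\}^N$. At each such point it has the
law of $(2/N)(\chi^2_m-m)$ with $m\le N^2/2$. We use
$\Pr(\chi_m^2-m<-2\sqrt{mx})\le e^{-x}$~\cite{LM} with $x=2N$, and a union
bound. The minimum is then at least $-4\sqrt N$ with probability at least
$1-e^{-N}$. Since $\sum_iw_i^2/N\le1$, this gives~(\ref{C2}).

\section{Results}

Fix $p\in(0,1/2]$ and take $pN$ to be an integer. A \emph{cut} is a set $A$ of
$pN$ sites, and $\Av_A$ is the uniform average over cuts. The reduced density
matrix of a vector $\Psi$ is $\rho_A(\Psi)$. For a unit vector the Renyi
entropies are
\be
R_\alpha(A,\Psi)=\frac{1}{1-\alpha}\ln\Tr\rho_A(\Psi)^\alpha .
\ee
They are nonincreasing in $\alpha$. The von Neumann entropy is $R_1$, and
$R_2$ is the quantity computed in Ref.~\cite{MNG}.

We call a unit vector \emph{narrow} if it is a superposition of eigenstates
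with energies in an interval of length one. Every eigenstate is narrow, and so
is any symmetry-broken combination of nearly degenerate eigenstates.

Throughout, $c$ and $C$ are positive constants that depend only on
$\Gamma,K,p$ and may change from line to line. We assume that $N$ exceeds a
threshold depending only on the same parameters. We set $a=1/128$, a value we
have not tried to optimize.

\begin{theorem}
Let $\Gamma>0$, and let the sample satisfy~(\ref{C1}) and~(\ref{C2}).
\begin{enumerate}
\item[(a)] For every narrow $\Psi$, all but a fraction $e^{-cN}$ of the cuts
have $R_\alpha(A,\Psi)\ge cN$ for all $\alpha\le1$.
\item[(b)] For every narrow $\Psi$, all but a fraction $\exp(-cN^{2a})$ of the
cuts have $R_\alpha(A,\Psi)\ge a\ln N-C$ for all $\alpha\le\infty$.
\item[(c)] Let $\Psi$ be a unit vector in the span of the eigenstates with
$E\le E_{\min}+cN$, or in the span of those with $E\ge E_{\max}-cN$. Then all
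but a fraction $e^{-cN}$ of the cuts have $R_\alpha(A,\Psi)\ge cN$ for all
$\alpha\le\infty$.
\item[(d)] For every unit vector $\Psi$ and every interval $I$ of length one,
$\int_I\Av_AR_1(A,U(t)\Psi)\,dt\ge cN$.
\end{enumerate}
\end{theorem}

The next four subsections prove the theorem.

\subsection{Transition amplitudes between product states}

A \emph{product state} is a tensor product $\lambda=\bigotimes_i\lambda_i$ of
$N$ single-spin unit vectors. We measure its distance from the classical
configurations $z\in\{\pm1\}^N$ by
\be
v_i=1-\la\lambda_i|Z_i|\lambda_i\ra^2,\qquad v(\lambda)=\frac1N\sum_iv_i .
\ee
If $v$ is small, the field rotates the state away from all configurations. If
$v$ is not small, the interaction entangles it. We treat the two cases
separately. It suffices to consider $t>0$, because $H$ is real and complex
conjugation preserves $v$.

Both cases use an estimate on the number of spins that have left their initial
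state. Counting such excitations is a standard device in mean-field
dynamics~\cite{Pickl}. We need an exponential version that allows
non-Hermitian generators. Given $\lambda$, let
$n_i=1-|\lambda_i\ra\la\lambda_i|$ and $\cN=\sum_in_i$.

\begin{lemma}\label{weight}
For $0\le s\le t$ let $\xi_i(s)$ be an operator on spin $i$, continuous in
$s$, with $\la\lambda_i|\xi_i(s)|\lambda_i\ra$ real. Let $\phi$ solve
\be
i\dot\phi=-\Big[\frac12\sum_{i,j}J_{ij}\xi_i\xi_j+\sum_ih_i\xi_i\Big]\phi,
\qquad\phi(0)=\lambda .
\label{flow}
\ee
Let $\theta(s)=\theta_0-\mu s$ with $\mu>0$, and write
$e^{\theta n_i}\xi_ie^{-\theta n_i}=u_i+iy_i$ with $u_i,y_i$ Hermitian. If
$\|u_i\|\le10$ and $\|y_i\|\le d$ for all $i$ and $s$, then
\be
\|e^{\theta(t)\cN}\phi(t)\|\le\exp(Cd^2Nt/\mu).
\ee
\end{lemma}

\begin{proof}
Put $\chi=e^{\theta\cN}\phi$, so that $\chi(0)=\lambda$. Let $\la\cdot\ra$ be
the expectation in $\hat\chi=\chi/\|\chi\|$. Then
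\[
\frac{d}{ds}\ln\|\chi\|=-\mu\la\cN\ra-\sum_i\la y_ig_i\ra,\qquad
g_i=h_i+\sum_jJ_{ij}u_j .
\]
Conjugation by $e^{\theta n_i}$ preserves expectations in $\lambda_i$. Hence
$\la\lambda_i|y_i|\lambda_i\ra=0$, that is, $y_i=n_iy_i+(1-n_i)y_in_i$. Since
$g_i$ does not act on spin $i$, this gives
$|\la y_ig_i\ra|\le2d\,\|n_i\hat\chi\|\,\|g_i\hat\chi\|$. By~(\ref{C1}),
$\sum_i\|g_i\hat\chi\|^2\le(11K)^2N$. The Cauchy-Schwarz inequality now bounds
the derivative by
\[
-\mu\la\cN\ra+22Kd\sqrt{N\la\cN\ra}\le121K^2d^2N/\mu . \qedhere
\]
\end{proof}

{\bf Nearly classical states:} For complex $\zeta$ define
\be
Z_i(\zeta)=e^{-i\Gamma\zeta X_i}Z_ie^{i\Gamma\zeta X_i}
=Z_i\cos2\Gamma\zeta-Y_i\sin2\Gamma\zeta .
\ee
With $\xi_i(s)=Z_i(s)$, the solution of~(\ref{flow}) is
$\phi(s)=e^{-i\Gamma sX}U(s)\lambda$.

\begin{lemma}\label{classical}
If $\lambda,\lambda'$ are product states with $v(\lambda),v(\lambda')\le q$,
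and $|t|\le c$, then
\be
|\la\lambda'|U(t)|\lambda\ra|\le\exp(\sqrt q\,N-ct^2N).
\ee
\end{lemma}

\begin{proof}
First let $\lambda=z$ and $\lambda'=z'$ be configurations. Apply
Lemma~\ref{weight} with $\xi_i(s)=Z_i(s)$ and $\theta(s)=2-s/t$. Here $Z_i$
commutes with $n_i$, so we may take $d=Ct$. This gives
$\|e^{\cN}\phi(t)\|\le e^{Ct^4N}$. In the product state $e^{-i\Gamma tX}z'$,
each $n_i$ has expectation at least $\sin^2\Gamma t$ when $\Gamma t\le\pi/4$.
For small $t$ we obtain
\[
|\la z'|U(t)|z\ra|\le\|e^{-\cN}e^{-i\Gamma tX}z'\|\,\|e^{\cN}\phi(t)\|
\le\big[1-(1-e^{-2})\sin^2\Gamma t\big]^{N/2}e^{Ct^4N}\le e^{-ct^2N}.
\]
In general, expand both states in configurations and use
$\sum_z|\la z|\lambda\ra|=\prod_i(1+\sqrt{v_i})^{1/2}\le e^{\sqrt qN/2}$.
\end{proof}

{\bf Fluctuating states:} We begin with pure Ising evolution. It produces
weighted graph states, whose purity is a classical average (compare
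Ref.~\cite{Schindler}). We need a bound that is uniform in the product state.

\begin{lemma}\label{ising}
Let $v(\lambda)\ge q\ge N^{-1/8}$ and $0<t\le cq$. Let $G$ contain all but at
most $qN/2$ sites. Let $J'$ be real and symmetric with zero diagonal, and
$J'_{ij}=tJ_{ij}$ for $i,j\in G$. Then for every product state $\lambda'$,
\be
\Big|\la\lambda'|\exp\Big(\frac i2\sum_{i,j}J'_{ij}Z_iZ_j\Big)|\lambda\ra\Big|
\le2e^{-cq^2t^2N}.
\label{isingbound}
\ee
\end{lemma}

\begin{proof}
We have $\sum_{i\in G}v_i\ge qN/2$, so~(\ref{C2}) gives
$\sum_{i,j\in G}J_{ij}^2v_iv_j\ge q^2N/8$. Averaging over all partitions
$G=G_1\cup G_2$, we find one with
\[
\sum_{i\in G_1,\,j\in G_2}J_{ij}^2v_iv_j\ge q^2N/32 .
\]
Let $\rho$ be the reduced density matrix of the evolved state on $G_1$. The
square of the left side of~(\ref{isingbound}) is at most $\|\rho\|$, so its
fourth power is at most $\Tr\rho^2$.

Draw $z,z'$ independently from the $Z$-basis distribution of $\lambda$ on
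$G_1$, and put $d_i=z_i-z'_i$. The $d_i$ are independent and symmetric, with
$|d_i|\le2$ and $\EE d_i^2=2v_i$. Using
$|\la\lambda_j|e^{i\beta Z_j}|\lambda_j\ra|^2=1-v_j\sin^2\beta$, we get
\[
\Tr\rho^2=\EE\prod_{j\notin G_1}
\Big[1-v_j\sin^2\Big(\sum_{i\in G_1}J'_{ij}d_i\Big)\Big]\le\EE e^{-F},
\]
where $F=\sum_{j\in G_2}v_j\sin^2(tg_j)$ and $g_j=\sum_{i\in G_1}J_{ij}d_i$.
Since $\sin^2\beta\ge\beta^2-\beta^4/3$ and $\EE g_j^4\le48K^4$,
\[
\EE F\ge q^2t^2N/16-16K^4t^4N\ge q^2t^2N/32 .
\]

Regard $F$ as a smooth function of the $d_i$. We have
$\partial_iF=t\sum_{j\in G_2}J_{ij}v_j\sin(2tg_j)$ and
$\sum_jg_j^2\le4K^2N$. Therefore $\sum_i(\partial_iF)^2\le16K^4t^4N$. Also
$|\partial_i^2F|\le2K^2t^2$ everywhere. Let $\Delta_i$ be the largest change
of $F$ obtainable, from a given point, by altering $d_i$ alone. Taylor's
theorem gives $\sum_i\Delta_i^2\le V=Ct^4N$ at every point.

For a function of independent variables, such a bound implies
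$\Pr(F<\EE F-x)\le e^{-x^2/2V}$ (Theorem 6.7 of Ref.~\cite{BLM}, applied to
$-F$). Taking $x=\EE F/2$ gives
$\EE e^{-F}\le e^{-q^2t^2N/64}+e^{-cq^4N}\le2e^{-cq^2t^2N}$.
\end{proof}

A direct expansion in $\Gamma$ costs a factor $e^{\Gamma tN}$, which
overwhelms this gain. We instead expand at a much weaker field and reach the
physical field by analytic continuation.

\begin{lemma}\label{quantum}
Let $v(\lambda)\ge q\ge N^{-1/8}$ and $|t|\le cq^4$. Then for every product
state $\lambda'$,
\be
|\la\lambda'|U(t)|\lambda\ra|\le2e^{-cq^2t^2N}.
\ee
\end{lemma}

\begin{proof}
Let $m_i(\zeta)=\la\lambda_i|Z_i(\zeta)|\lambda_i\ra$. For complex $x$, let
$\phi_x$ solve~(\ref{flow}) with
\[
\xi_i(s)=Z_i(xs)+k_i(s),\qquad k_i(s)=m_i(s)-m_i(xs).
\]
The scalar shift $k_i$ makes the expectation of $\xi_i$ equal to the real
number $m_i(s)$, and it vanishes at $x=1$. The function
$f(x)=\la\lambda'|e^{i\Gamma tX}|\phi_x(t)\ra$ is entire, and
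$f(1)=\la\lambda'|U(t)|\lambda\ra$. We bound it on two circles.

\emph{The circle $|x|=t^{-1/4}$.} Here $|xs|\le t^{3/4}$. With
$\theta(s)=t-s$ we have
$\|e^{\theta n_i}\xi_ie^{-\theta n_i}-Z_i\|\le Ct^{3/4}$.
Lemma~\ref{weight} applies with $d=Ct^{3/4}$, $\mu=1$ and $\theta(t)=0$. It
gives
\be
|f(x)|\le\|\phi_x(t)\|\le\exp(Ct^{5/2}N).
\label{outer}
\ee

\emph{The circle $|x|=t^{3/2}$.} The vector
$\chi(s)=e^{ix\Gamma sX}\phi_x(s)$ obeys $i\dot\chi=[H_0(s)-x\Gamma X]\chi$,
where
\[
H_0(s)=-\frac12\sum_{i,j}J_{ij}Z_iZ_j-\sum_{i=1}^Nb_iZ_i-b_0,\qquad
b_i=h_i+(Jk)_i,\qquad b_0=\tfrac12k^{T}Jk+h^{T}k .
\]
We have $|k_i|\le C$ and $|\im k_i|\le C|x|t$. By~(\ref{C1}) and the
Cauchy-Schwarz inequality, $\sum_{i=0}^N|\im b_i|\le C|x|tN$.

Let $U_0(s',s)=\exp(-i\int_s^{s'}H_0)$, which is diagonal. The Dyson series
reads
\[
\chi(t)=\sum_{n\ge0}(ix\Gamma)^n\sum_{i_1,\dots,i_n}
\int_{0<s_1<\dots<s_n<t}d^ns\;
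U_0(t,s_n)X_{i_n}\cdots U_0(s_2,s_1)X_{i_1}U_0(s_1,0)\lambda .
\]
Move all the $X$'s to the left. This reverses the signs of
$Z_{i_1},\dots,Z_{i_n}$ during parts of the time interval. The integrand
becomes
\[
X_{i_n}\cdots X_{i_1}\,Q\,
\exp\Big(\frac i2\sum_{i,j}J'_{ij}Z_iZ_j\Big)\lambda .
\]
Here $Q$ is a tensor product of single-spin operators with
$\|Q\|\le e^{C|x|t^2N}$. The matrix $J'$ is real and equals $tJ$ on the
complement $G$ of $\{i_1,\dots,i_n\}$.

Put $\ell=|x|\Gamma tN=\Gamma t^{5/2}N$. In
$f(x)=\la\lambda'|e^{i(1-x)\Gamma tX}|\chi(t)\ra$, absorb all single-spin
factors into the bra. It remains a multiple of a product state, of norm at
most $e^{C\ell}$. The sums and integrals at order $n$ have total weight
$\ell^n/n!$. For $n\le qN/2$ we apply Lemma~\ref{ising}. For larger $n$ we use
unitarity of the Ising factor and
$\sum_{n>qN/2}\ell^n/n!\le e^{e\ell-qN/2}$. Together these give
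\be
|f(x)|\le e^{C\ell}\big(2e^{-cq^2t^2N}+e^{-qN/2}\big)
\le3\exp(Ct^{5/2}N-cq^2t^2N).
\label{inner}
\ee

Since $1=(t^{3/2})^{1/7}(t^{-1/4})^{6/7}$, Hadamard's three-circle theorem
combines~(\ref{outer}) and~(\ref{inner}) into
\[
|f(1)|\le3^{1/7}\exp(Ct^{5/2}N-cq^2t^2N/7).
\]
When $t^{1/2}$ is at most a small constant times $q^2$, the first term in the
exponent is at most half the size of the second.
\end{proof}

\subsection{Localization in Fock space}

Fast decay of amplitudes limits how concentrated a narrow state can be. Let
$\Pi$ project onto energies in $[E,E+1]$, and let $0<T\le1$. For
$|\omega|\le1$ we have $|T^{-1}\int_0^Te^{-i\omega t}dt|^2\ge1/2$. Hence every
vector $g$ satisfies
\be
\|\Pi g\|^2\le2\Big\|\frac1T\int_0^Te^{iEt}U(t)g\,dt\Big\|^2
\le\frac4T\int_0^T|\la g|U(t)|g\ra|\,dt .
\label{filter}
\ee

{\bf Weight on configurations:} Let $\Psi$ be narrow, and let $g$ be its
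restriction to a set $\mathcal Z$ of $D$ configurations. Then
$\|g\|^4=|\la\Psi|g\ra|^2\le\|\Pi g\|^2$. Lemma~\ref{classical} with $q=0$
gives $|\la g|U(t)|g\ra|\le\|g\|^2\min(1,De^{-ct^2N})$ for $t\le c$. Inserting
this in~(\ref{filter}), we obtain
\be
\sum_{z\in\mathcal Z}|\la z|\Psi\ra|^2\le C\sqrt{\frac{\ln 2D}{N}} .
\label{fock}
\ee
Thus at least $e^{cN}$ configurations are needed to carry half the weight of
any eigenstate.

{\bf Weight on general product states:} Product states are not mutually
orthogonal, so we replace restriction by projection onto a convex set. This is
a decomposition into structured and pseudorandom parts, of the kind used in
additive combinatorics~\cite{Gowers}.

\begin{lemma}\label{split}
Let $\cC$ be a compact set of unit vectors, closed under multiplication by
phases. Let $M,\eta,t_0>0$ and $0<T\le1$, and suppose that
\[
|\la\lambda'|U(t)|\lambda\ra|\le\eta/M^2\qquad
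\text{for }\lambda,\lambda'\in\cC,\quad t_0\le|t|\le T .
\]
For a unit vector $\Psi$, let $g(\Psi)$ be the nearest point of
$M\operatorname{conv}\cC$, and let $r=\Psi-g(\Psi)$. Then $\|r\|\le1$, and
$|\la\lambda|r\ra|\le1/M$ for all $\lambda\in\cC$. Moreover, with
$B=4t_0/T+2\sqrt\eta$:
\begin{enumerate}
\item[(i)] $\|g(\Psi)\|^2\le B$ if $\Psi$ is narrow;
\item[(ii)] $\int_I\|g(U(t)\Psi)\|^2dt\le B$ for every unit $\Psi$ and every
interval $I$ of length one.
\end{enumerate}
\end{lemma}

\begin{proof}
The nearest point $g$ satisfies $\re\la r|g'-g\ra\le0$ for all $g'$ in the
convex set. Optimizing over the phase of $g'=M\lambda$ gives
$0\le M|\la r|\lambda\ra|\le\re\la r|g\ra$. Together with
$1=\|r\|^2+\|g\|^2+2\re\la r|g\ra$, this proves the claims about $r$. It also
gives
\be
\|g\|^2\le\re\la\Psi|g\ra .
\label{corr}
\ee
Any two points $g',g''$ of the convex set obey $|\la g'|U(t)|g''\ra|\le\eta$
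for $t_0\le|t|\le T$.

For narrow $\Psi$, Eqs.~(\ref{filter}) and~(\ref{corr}) give
$\|g\|^4\le(4t_0/T)\|g\|^2+4\eta$, which implies (i).

For (ii), put $g_t=g(U(t)\Psi)$, which is continuous in $t$. Let $y$ be the
mean of $\|g_t\|^2$ over an interval of length $T$. By~(\ref{corr}),
\[
y^2\le\Big\|\frac1T\int U(-t)g_t\,dt\Big\|^2
\le\frac1{T^2}\iint_{|t-t'|\le t_0}\|g_t\|\,\|g_{t'}\|\,dt\,dt'+\eta
\le\frac{2t_0}{T}y+\eta .
\]
So $y\le B/2$. Finally, $I$ is covered by at most $2/T$ such intervals.
\end{proof}

\subsection{Purity and overlap with product states}

We next show that small overlap with product states forces small purity across
most cuts. Averaged over all subsets of sites, the purity is the acceptance
probability of the product test of Harrow and Montanaro~\cite{HM}, whose
dimension-independent analysis was made optimal in Ref.~\cite{Beckey}. We need
an exponentially small bound, which requires bounded local dimension. We also
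need it for two different vectors, because Lemmas~\ref{classical}
and~\ref{quantum} lead to two different decompositions.

A \emph{product basis} is a tensor product of orthonormal bases of the single
spins.

\begin{lemma}\label{inverse}
Let $\|\phi\|,\|\chi\|\le1$ and $0<b\le1$. Suppose that in every product basis
at least one of the two vectors has all its coefficients bounded in modulus by
$e^{-bN/2}$. Then
\be
\Av_A\Tr[\rho_A(\phi)\rho_A(\chi)]\le(N+1)\,e^{-pb^3N/96}.
\ee
\end{lemma}

\begin{proof}
Let $S_i$ swap spin $i$ between two copies of the system. For two vectors on a
common set of sites define
\[
\tau(\phi,\chi)=\la\phi\otimes\chi|\prod_i(1-p+pS_i)|\phi\otimes\chi\ra,
\qquad n(\phi,\chi)=\|\phi\|^2\|\chi\|^2 .
\]
Then $\tau$ is the mean of $\Tr[\rho_A(\phi)\rho_A(\chi)]$ when each site is
put in $A$ independently with probability $p$. In particular $0\le\tau\le n$.
The most likely size of $A$ is $pN$, and it has probability at least
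$1/(N+1)$. So it suffices to show that $\tau_0=\tau(\phi,\chi)$ is at most
$e^{-pb^3N/96}$. We may assume $\tau_0>0$.

The Haar average of $|e\otimes e\ra\la e\otimes e|$ over single-spin unit
vectors is $(1+S)/6$. Write $1-p+pS=(1-2p)+p(1+S)$ and expand the first term
in the $Z$ basis. This gives
\be
1-p+pS=\int|e\otimes e'\ra\la e\otimes e'|\,d\nu(e,e') .
\label{resolution}
\ee
The positive measure $\nu$ has mass $4-2p\le4$. It is supported on
\emph{admissible} pairs, meaning that $e'$ is parallel or orthogonal to $e$.

Set $\gamma=b^2/16$ and $\kappa=p\gamma/3$. Choose a set of sites $L$ and an
admissible pair $(e_i,e_i')$ for each $i\in L$. Contract $\phi$ with
$\bigotimes_{i\in L}\la e_i|$ and $\chi$ with $\bigotimes_{i\in L}\la e'_i|$.
Among all such choices, maximize $\tau/n^{1-\kappa}$ for the contracted
vectors, defined as zero if $n=0$. This function is continuous because
$\tau\le n$, so a maximizer $(\phi_*,\chi_*)$ exists. Denote its values by
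$\tau_*$ and $n_*$. Comparison with $L=\emptyset$ gives
$n_*^\kappa\ge\tau_*/n_*^{1-\kappa}\ge\tau_0$. Both vectors have norm at most
one, so
\be
\|\phi_*\|^2,\ \|\chi_*\|^2\ge\tau_0^{1/\kappa}.
\label{norms}
\ee

For $i\notin L$, let $\rho,\rho'$ be the normalized reduced states of
$\phi_*,\chi_*$ on spin $i$. Contracting this spin with $(e,e')$ multiplies
$n$ by $\la e|\rho|e\ra\la e'|\rho'|e'\ra$. By~(\ref{resolution}), the
resulting values of $\tau$ integrate to $\tau_*$. Maximality and H\"older's
inequality give
\[
1\le\int\big(\la e|\rho|e\ra\la e'|\rho'|e'\ra\big)^{1-\kappa}d\nu
\le4^\kappa\big(1-p+p\Tr\rho\rho'\big)^{1-\kappa}.
\]
Since $4^{-\kappa/(1-\kappa)}\ge1-3\kappa$, we get
$\Tr\rho\rho'\ge1-\gamma$. The two Bloch vectors therefore have inner product
at least $1-2\gamma$. Measure spin $i$ along the Bloch vector of $\rho$. In
both states the opposite outcome has probability at most $\gamma$.

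Do this for every $i\notin L$. By subadditivity, the outcomes in either
normalized state have Shannon entropy at most $Nh_2(\gamma)$, where the binary
entropy obeys $h_2(\gamma)\le2\sqrt\gamma=b/2$. Each state thus has an outcome
of probability at least $e^{-bN/2}$. Complete these measurement bases by
$\{e_i,e_i^\perp\}$ for $i\in L$. By admissibility and~(\ref{norms}), both
$\phi$ and $\chi$ have, in this one product basis, a coefficient of squared
modulus at least $\tau_0^{1/\kappa}e^{-bN/2}$. The hypothesis forces this
number to be at most $e^{-bN}$. Hence
$\tau_0\le e^{-\kappa bN/2}=e^{-pb^3N/96}$.
\end{proof}

\subsection{Entanglement entropy}

We now prove the theorem.

{\bf The whole spectrum:} Let $N^{-a}\le\delta\le1$, and set
\[
q=\delta^4,\qquad b=\delta^{42},\qquad M=e^{bN/2},\qquad\eta=2e^{-bN}.
\]
Note that $q\ge N^{-1/8}$ and $\sqrt\eta\le\delta$. Let $\cC_1$ and $\cC_2$ be
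the sets of product states with $v\le q$ and $v\ge q$, respectively. Both
satisfy the hypothesis of Lemma~\ref{split}:
\begin{itemize}
\item for $\cC_1$, Lemma~\ref{classical} allows $t_0=C\delta$ and $T=c$;
\item for $\cC_2$, Lemma~\ref{quantum} allows $t_0=C\sqrt b/q=C\delta^{17}$
and $T=cq^4=c\delta^{16}$.
\end{itemize}
In both cases $B\le C\delta$.

Every unit vector therefore has two decompositions $\Psi=g_1+r_1=g_2+r_2$,
with $|\la\lambda|r_j\ra|\le e^{-bN/2}$ for $\lambda\in\cC_j$. Orthogonal
single-spin states have opposite values of $\la Z\ra$, so $v$ is constant on
each product basis. Each product basis thus lies entirely in $\cC_1$ or
entirely in $\cC_2$, and Lemma~\ref{inverse} applies to $r_1,r_2$. With
$\tau_A=\Tr[\rho_A(r_1)\rho_A(r_2)]$ it gives
\be
\Av_A\tau_A\le e^{-4\Lambda},\qquad\Lambda=p\,\delta^{126}N/500 .
\label{tau}
\ee
The factor $N+1$ was absorbed using $\delta^{126}N\ge N^{2a}$. The same
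inequality gives $e^{-\Lambda}\le\delta$.

Let $D=\lfloor e^\Lambda\rfloor$, and let $W=W(A,\Psi)$ be the sum of the $D$
largest eigenvalues of $\rho_A(\Psi)$. Let $P$ project onto the corresponding
Schmidt vectors in the complement of $A$, so that $W=\|P\Psi\|^2$. The
operator $\Tr_A|r_1\ra\la r_2|$ has Hilbert-Schmidt norm $\sqrt{\tau_A}$.
Hence $|\la r_2|P|r_1\ra|\le\sqrt{D\tau_A}$. Substituting $r_j=\Psi-g_j$ gives
\[
W\le\sqrt{D\tau_A}+\sqrt W\big(\|g_1\|+\|g_2\|\big)+\|g_1\|\,\|g_2\| .
\]
Using $\sqrt W\|g_j\|\le W/4+\|g_j\|^2$, we conclude that
\be
W\le2\sqrt{D\tau_A}+3\|g_1\|^2+3\|g_2\|^2 .
\label{W}
\ee
All eigenvalues after the first $D$ are at most $1/D$, and the largest is at
most $W$. Therefore
\be
R_1\ge(1-W)\ln D,\qquad R_\infty\ge-\ln W .
\label{RW}
\ee

Suppose $\Psi$ is narrow. By~(\ref{tau}) and Markov's inequality,
$\tau_A\le e^{-3\Lambda}$ outside a fraction $e^{-\Lambda}$ of the cuts. On
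the remaining cuts, Eq.~(\ref{W}) and Lemma~\ref{split}(i) give
$W\le C\delta$. Choose $\delta$ to be a constant with $C\delta\le1/2$. The
first inequality in~(\ref{RW}) then proves part (a). Choosing $\delta=N^{-a}$
and using the second inequality proves part (b).

{\bf Time evolution:} For arbitrary $\Psi$, apply~(\ref{tau}) and~(\ref{W}) to
$U(t)\Psi$ at each time. With Lemma~\ref{split}(ii) this gives
$\int_I\Av_AW(A,U(t)\Psi)\,dt\le C\delta$. A small constant $\delta$
and~(\ref{RW}) prove part (d).

{\bf The ends of the spectrum:} For a product state $\lambda$ let
$f(t)=\la\lambda|e^{-it(H-E_{\min})}|\lambda\ra$. Fix a small constant $q$.
Use Lemma~\ref{classical} if $v(\lambda)\le q$, and Lemma~\ref{quantum}
otherwise. In either case $|f(t)|\le e^{-cN}$ on a subinterval of $[0,1]$ of
length at least $c$. The function $f$ is entire and bounded by one in the
closed lower half-plane. The Poisson inequality for the subharmonic function
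$\ln|f|$ yields
\be
\ln\la\lambda|e^{-(H-E_{\min})}|\lambda\ra=\ln f(-i)
\le\frac1\pi\int_{-\infty}^{\infty}\frac{\ln|f(t)|}{1+t^2}\,dt\le-2b_*N ,
\label{edge}
\ee
with a constant $b_*\in(0,1]$ independent of $\lambda$ and $N$.

If $\Psi$ lies in the span of the levels with $E\le E_{\min}+b_*N$, it follows
that $|\la\lambda|\Psi\ra|^2\le e^{-b_*N}$ for all product states.
Lemma~\ref{inverse} with $\phi=\chi=\Psi$ gives
$\Av_A\Tr\rho_A(\Psi)^2\le e^{-cN}$. Markov's inequality and
$R_\infty\ge R_2/2$ prove part (c) at the lower end. At the upper end, replace
$H-E_{\min}$ by $E_{\max}-H$. This completes the proof of the theorem. \qed

By Jensen's inequality, Eq.~(\ref{edge}) also shows that every product state
has energy at least $E_{\min}+2b_*N$. This is the counterpart for the
transverse-field model of the energy gap in Ref.~\cite{Mourrat}.

\subsection{Phase diagram}

In a short-range system a typical cut has an extensive boundary, so its
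entropy says little about a contiguous region. In the SK model all cuts of a
given size are statistically equivalent. The theorem therefore controls the
cut $A_0=\{1,\dots,N/2\}$ used in Ref.~\cite{MNG}. As in that work, let
$\epsilon=(E-E_{\min})/(E_{\max}-E_{\min})$.

\begin{corollary}
Consider the Gaussian SK model with $h_i=0$, $\Gamma>0$ and $N$ even. Let
$\Psi_n$ be the $n$th eigenstate in a given sector of the spin-flip symmetry
$\prod_iX_i$, and let $\epsilon_n$ be its energy density. Uniformly in $n$,
\begin{align*}
&\Pr\big[R_1(A_0,\Psi_n)<cN\big]\le e^{-cN},\\
&\Pr\big[R_2(A_0,\Psi_n)<a\ln N-C\big]\le\exp(-cN^{2a}),\\
&\Pr\big[\epsilon_n\notin[c,1-c]\text{ and }R_2(A_0,\Psi_n)<cN\big]\le e^{-cN}.
\end{align*}
The same holds if the level is drawn by any rule that depends only on the
spectrum.
\end{corollary}

\begin{proof}
In each sector the discriminant of $H$ is a polynomial in the couplings. It is
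nonzero for large generic couplings, whose classical energies coincide only
for opposite configurations. The spectrum in each sector is thus almost surely
simple, and $\Psi_n$ transforms covariantly when sites are relabeled.

The law of $J$ is invariant under relabeling. Each probability above therefore
equals the expected fraction of cuts on which the corresponding event occurs.
Apply the theorem with $p=1/2$ and $K=3$, and add $3e^{-N/4}$ for the samples
violating~(\ref{C1}) or~(\ref{C2}). For the third bound, note that~(\ref{C1})
gives $E_{\max}-E_{\min}\le CN$.
\end{proof}

Entropies are nonnegative, so the disorder averages of $R_1$ and $R_2$ are at
least $cN$ and $a\ln N-C$ for every level. No region of the
$\epsilon$-$\Gamma$ plane with $\Gamma>0$ has a size-independent entropy. Near
$\epsilon=0$ and $\epsilon=1$, where the area law was proposed, $R_2$ itself
obeys a volume law. The constants are small and the bounds are asymptotic.
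They do not contradict the finite-size data of Ref.~\cite{MNG}, but they rule
out the extrapolation of those data to an area law.

\section{Conclusions}

We have proved that every eigenstate of the quantum SK model has extensive von
Neumann entanglement across almost all cuts, at any nonzero transverse field.
There is consequently no mobility edge between area-law and volume-law states.
Slow growth of entanglement, the second signature of MBL, is excluded for
every initial state. The proof uses only conditions~(\ref{C1})
and~(\ref{C2}), so it also covers the longitudinal fields of
Refs.~\cite{Burin,Schindler}.

Three questions remain. First, for $\alpha>1$ we obtain a volume law only near
the ends of the spectrum, and a logarithmic bound elsewhere. Second, the
exceptional cuts may depend on the state, and we do not know whether any
exist. Third, we have not addressed eigenstate thermalization or level
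statistics. Equation~(\ref{fock}) still allows an eigenstate to occupy a
vanishing fraction of Fock space. A non-ergodic glass of the kind proposed in
Ref.~\cite{Baldwin} thus remains possible, but its eigenstates must be
extensively entangled.

\end{document}
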